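# Satellite Degeneracies in Harmonic Resonators: An Exact Criterion and Cubic Proliferation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moving one corner of a rectangular resonator can produce "satellite" conical degeneracies close to a multiple one. They have so far been located numerically and predicted by a heuristic rule. We prove that they occur in the exact Dirichlet spectrum. For the high harmonics of any multiplet we derive the effective Hamiltonian in closed form, with controlled errors, and obtain an explicit criterion for satellites. A triplet has exactly two satellites or none, according to the sign of an arithmetic quantity, whenever that quantity is nonzero. The heuristic conditions are therefore not sufficient. We also construct $N$-fold eigenvalues of the square with at least $N(N-4)(N-8)/8$ conical satellites. This is asymptotically three quarters of the algebraic maximum for the limiting Hamiltonian.

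---

A real normal mode of a cavity, carried slowly around a loop of shapes, comes back to itself up to a sign. This geometric phase [1] is fixed by the degeneracies inside the loop, which for two shape parameters are generically isolated conical points [2]. Lauber *et al.* [3] measured such signs by moving one corner of a rectangular microwave resonator around a 3-fold degeneracy. Manolopoulos and Child [4] recovered the cyclic phases from the linear theory.

Pistolesi and Manini [5] showed that the open-path phases require two further "satellite" degeneracies, which they located at second order and confirmed numerically. They also proposed that satellites should appear whenever (i) a first-order gap is anomalously small in one direction, and (ii) the second-order matrix elements are much larger than that gap. Related work concerns finite matrices. Quadratic Jahn–Teller coupling is known to create extra conical points [6], and Samuel and Dhar [7] described the phase patterns near a triple degeneracy. A generic real $N\times N$ Hamiltonian, affine in two parameters, has at most $N(N^2-1)/6$ conical points [8,9]. To our knowledge, satellites have not been proved to exist for the resonator, and it was not known whether their number can be large.

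In this Letter we answer both questions, using the same two-parameter deformation as the experiment. We multiply the quantum numbers of a multiplet by an integer $L$ and use $1/L$ as a small parameter. Satellites then form two groups, at distances of order $L^{-3}$ and $L^{-4}$ from the multiple point. Theorem 1 locates them and, under explicit nondegeneracy conditions, shows that there are no others. Theorem 2 shows that their number can grow as the cube of the multiplicity.

Let $\alpha,\beta$ be coprime positive integers, and take the rectangle with sides $a=\pi/\sqrt\alpha$ and $b=\pi/\sqrt\beta$. Up to scale, this covers every rectangle with a multiple eigenvalue. Its Dirichlet modes and energies are labeled by $k=(m,n)$:

$$
\psi_k=\frac{2}{\sqrt{ab}}\sin\frac{m\pi(a-\xi_1)}{a}\,\sin\frac{n\pi(b-\xi_2)}{b},\qquad E_k=\alpha m^2+\beta n^2 .
$$

We move the corner $(a,b)$ to $(a(1+x),b(1+y))$ and write

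$$
\mathbf p=(x,y),\qquad p=|\mathbf p|,\qquad r=\tfrac12(x+y),\qquad d=\tfrac12(x-y).
$$

Fix a multiplet, that is, the set of all positive solutions $(m_i,n_i)$, $i=1,\dots,N$, of $\alpha m^2+\beta n^2=M$. Reducing modulo 2 shows that its members fall into at most two parity *classes*.

Call $L$ *admissible* if it is odd and $-\alpha\beta$ is a quadratic nonresidue modulo each of its prime factors. There are infinitely many such $L$. Such a prime divides $\alpha m^2+\beta n^2$ only if it divides both $m$ and $n$. Hence the level $E=L^2M$ consists exactly of the $N$ modes $k_i=L(m_i,n_i)$, which we call the $L$th harmonic of the multiplet. Below, $L\to\infty$ through admissible values, and the constants $c,C$ do not depend on $L$.

Fix $\eta\in(0,1)$ and consider the disk

$$
p\le L^{-2-\eta}. \tag{1}
$$

By the min–max principle, every eigenvalue changes by a relative amount $O(p)$. The unperturbed spectrum consists of integers, so in this disk exactly $N$ eigenvalues $z$ lie within $1/2$ of $E$. They satisfy $|z-E|\le CL^2p$. A *satellite* is a pair $(\mathbf p,z)$, with $\mathbf p\neq0$ in the disk (1), at which two or more of these $N$ eigenvalues equal $z$.

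We now give the effective Hamiltonian. For an integer vector $\kappa$, let $\tau(\kappa)=\alpha[\kappa_1\text{ odd}]+\beta[\kappa_2\text{ odd}]$, where a bracket equals 1 if its condition holds and 0 otherwise. Put

$$
X_i=\alpha m_i^2,\qquad D_i=2X_i-M,\qquad g_i=\gcd(\alpha m_i,\beta n_i),
$$

$$
\kappa_i=\frac{(\beta n_i,-\alpha m_i)}{g_i},\qquad \tau_i=\tau(\kappa_i),\qquad \omega_{ij}=\frac{\alpha\beta\, m_in_im_jn_j}{(X_i-X_j)^2}.
$$

The vector $\kappa_i$ is the primitive lattice vector tangent to the energy ellipse at $k_i$. The coefficients we need are

$$
W_{ij}=-\frac{16}{\pi^2}\,\tau(k_i-k_j)\,\omega_{ij},\qquad W_{ii}=0, \tag{2}
$$

$$
K_i=-\frac{\pi^2g_i^6\tau_i^2}{30\,\alpha^3\beta^3M},\qquad
G_{ij}=-\frac{4\,\omega_{ij}\,(g_i^4\tau_i^2+g_j^4\tau_j^2)}{3\,\alpha^2\beta^2M}. \tag{3}
$$

None of them depends on $L$, and $G_{ij}<0$. The coupling $W_{ij}$ vanishes exactly when $i$ and $j$ are in the same class, which is the selection rule of Ref. [5].

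**Lemma.** *There is a symmetric $N\times N$ matrix $F(\mathbf p,z)$, holomorphic for $p<cL^{-2}$ and $|z-E|<1/2$, with the following properties. For real arguments it is real, and its kernel is isomorphic to the eigenspace of the deformed cavity at energy $z$. For complex arguments satisfying (1) and $|z-E|\le CL^2p$,*

$$
\begin{aligned}
F_{ii}&=E(1-r)-z-L^2D_i\,d+L^4\,[K_ir^2+\mathcal R],\\
F_{ij}&=W_{ij}\,r+O(|d|+L^2p^2) &&\text{(different classes)},\\
F_{ij}&=L^2\,[G_{ij}r^2+\mathcal R] &&\text{(same class, } i\ne j).
\end{aligned}\tag{4}
$$

*Here $\mathcal R$ denotes terms $O(|d|p)+o(p^2)$, uniformly as $L\to\infty$.*

*Proof.* As in Ref. [4], we transfer the problem to the fixed rectangle. We use the map $\Phi(\xi)=\xi+\mathbf v(\xi)$ with $\mathbf v=\xi_1\xi_2\,(x/b,\,y/a)$. The eigenspace at energy $z$ becomes the kernel of the form

$$
\int\big(\nabla f\cdot\mathcal A\nabla f'-z\,\mathcal J ff'\big),\qquad \mathcal J=\det D\Phi,\qquad \mathcal A=\mathcal J\,D\Phi^{-1}D\Phi^{-T}.
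$$

In the basis $\psi_k$ its matrix is $(E_k-z)\delta_{kk'}+V_{kk'}$. Let $V^{(1)}$ be the part of $V$ linear in $\mathbf p$, taken at $z=E$.

Set $\lambda_k^2=E_k+E$ and $\tilde V_{kk'}=V_{kk'}/\lambda_k\lambda_{k'}$. The coefficients $\mathcal A-1$ and $\mathcal J-1$ are $O(p)$ together with their derivatives. This bounds the operator norm of $\tilde V$, and one integration by parts in each variable bounds its entries:

$$
\|\tilde V\|\le Cp,\qquad |\tilde V_{kk'}|\le Cp\,w(k-k'),\qquad w(\kappa)=\frac1{(1+|\kappa_1|)(1+|\kappa_2|)}. \tag{5}
$$

The same bounds hold for $\tilde V^{(1)}$. They hold with $p^2$ in place of $p$ for $\tilde V-\tilde V^{(1)}$ when $|z-E|\le CL^2p$. We shall use the elementary facts

$$
\sum_\kappa w(\kappa)^2<\infty,\qquad w(\kappa)w(\kappa')\le w(\kappa+\kappa'),\qquad w(k_i-k_j)\le L^{-2}\quad(i\neq j).
$$

Let $R$ be diagonal, with $R_k=\lambda_k^2/(E_k-z)$ outside the multiplet and $R_k=0$ inside. Then $\|R\|\le CL^2$. We define $F$ as the Schur complement of the modes outside the multiplet:

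$$
F_{ij}=(E-z)\delta_{ij}+2E\sum_{s\ge0}(-1)^s\big[\tilde V(R\tilde V)^s\big]_{k_ik_j}. \tag{6}
$$

The series converges for $p<cL^{-2}$, which gives the analyticity and the statement about the kernel.

We first bound the higher orders. Call $k$ *near* if $E_k\le9E$ and *far* otherwise. For far modes $|R_k|\le C$. An integer $E_k$ has $O(E_k^\epsilon)$ representations for every $\epsilon>0$, by the divisor bound, so

$$
\sum_{k\ \rm near}|R_k|\le CL^{2+\eta/4}. \tag{7}
$$

On the diagonal, the terms of (6) with $s\ge2$ sum to $O(L^6p^3)=o(L^4p^2)$. For $i\ne j$, split each $R$ into its near and far parts. The products containing a far part contribute at most $L^{-2}(CL^2p)^{s+1}$, by operator norms. The product containing only near parts contributes at most $p\,(CL^{2+\eta/4}p)^s$, by (5), (7) and the properties of $w$. The terms with $s\ge2$ therefore sum to $O(L^{4+\eta/2}p^3)=o(L^2p^2)$.

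In the terms $s=0,1$ we may replace $V$ by $V^{(1)}$ and $z$ by $E$. For $s=0$ the error is $O(L^2p^2w(k_i-k_j))$. For $s=1$ the bounds just used acquire an extra factor $O(L^2p)$. These errors are again $o(L^4p^2)$ on the diagonal and $o(L^2p^2)$ off it.

We next evaluate the first order. Integrating the divergence of

$$
(\mathbf v\cdot\nabla\psi_k)\nabla\psi_{k'}+(\mathbf v\cdot\nabla\psi_{k'})\nabla\psi_k-\mathbf v\,(\nabla\psi_k\cdot\nabla\psi_{k'})
$$

over the rectangle gives

$$
V^{(1)}_{kk'}=H_{kk'}+(E-E_{k'})\!\int\!\psi_{k'}\,\mathbf v\cdot\nabla\psi_k+(E-E_k)\!\int\!\psi_k\,\mathbf v\cdot\nabla\psi_{k'}. \tag{8}
$$

For near modes the two integrals are $O(Lp\,w(k-k'))$. The remaining term is Hadamard's boundary integral,

$$
H_{kk'}=-\oint(\mathbf v\cdot\mathbf n)\,\partial_{\mathbf n}\psi_k\,\partial_{\mathbf n}\psi_{k'}=-x\,\alpha mm'J(n,n')-y\,\beta nn'J(m,m'). \tag{9}
$$

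Here $J(n,n)=1$, and for $n\neq n'$

$$
J(n,n')=\frac{16\,nn'\,[n-n'\text{ odd}]}{\pi^2(n^2-n'^2)^2}.
$$

Within the multiplet $V^{(1)}=H$. The diagonal entries are $-Er-L^2D_id$. The others are $W_{ij}r+O(|d|)$ for different classes, and exactly zero within a class.

It remains to evaluate the second-order sum

$$
Y_{ij}=-\sum_{E_k\neq E}\frac{V^{(1)}_{k_ik}V^{(1)}_{kk_j}}{E_k-E}.
$$

Its $k$th term is at most $CL^2p^2\,w(k-k_i)\,w(k-k_j)\,|R_k|$, with $R$ taken at $z=E$. The denominators are

$$
E_{k_i+\kappa}-E=2L(\alpha m_i\kappa_1+\beta n_i\kappa_2)+\alpha\kappa_1^2+\beta\kappa_2^2. \tag{10}
$$

For fixed $\kappa$ they stay bounded only if $\kappa=s\kappa_i$ with $s$ an integer, and then they equal $s^2\alpha\beta M/g_i^2$. These *tangent* modes belong to a family of periodic orbits. Their resonant role in weakly deformed billiards is known from the quasiclassical theory of Prange *et al.* [10].

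The terms of $L^{-4}Y_{ii}$ are bounded by $Cp^2w(\kappa)^2$. By dominated convergence, only the tangent modes contribute to its limit.

For $i\ne j$ we examine $\sum_kw(k-k_i)w(k-k_j)|R_k|$. Consider the lattice rectangle with opposite corners $k_i$ and $k_j$, and measure distances in the maximum norm.

- The far modes contribute $O(1/L)$, by the Cauchy–Schwarz inequality.
- For near modes farther than $L^{1/3}$ from all four corners, the product of the weights is $O(L^{-7/3})$. By (7) they contribute $O(L^{\eta/4-1/3})$.
- There are $O(L^{2/3})$ modes within $L^{1/3}$ of a corner, and for them the product of the weights is $O(L^{-2})$. Unless they are tangent at $k_i$ or $k_j$, they have $|E_k-E|\ge L$. This follows from (10) near $k_i$ and $k_j$, while near the other two corners $|E_k-E|\ge cL^2$. These non-tangent modes contribute $O(L^{-1/3})$.
- The remaining tangent terms are $O(s^{-4})$, uniformly in $L$.

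Thus $Y_{ij}=O(L^2p^2)$, and only tangent modes contribute to the limit of $L^{-2}Y_{ij}$.

By (8) and (9), each tangent term converges, so the limits are quadratic forms in $\mathbf p$. Up to $O(|d|p)$ we may evaluate them at $x=y=r$. For $k=k_i+s\kappa_i$ with $s$ odd, and for $j$ in the class of $i$,

$$
L^{-2}V^{(1)}_{k_ik}\to-\frac{4g_i^2\tau_i}{\pi^2\alpha\beta s^2}\,r,\qquad V^{(1)}_{kk_j}\to-\frac{16}{\pi^2}\tau_i\,\omega_{ij}\,r .
$$

For even $s\neq0$ both limits vanish. The sums over all odd integers are $\sum s^{-6}=\pi^6/480$ and $\sum s^{-4}=\pi^4/48$. They give $L^{-4}Y_{ii}\to K_ir^2$ and, after adding the modes tangent at $k_j$, $L^{-2}Y_{ij}\to G_{ij}r^2$. ∎

We now pass from the expansion (4) to exact degeneracies. For a real symmetric matrix depending on three variables, call a point a *node* if the kernel there is two-dimensional and the derivative, restricted to the kernel, maps $\mathbb R^3$ onto the symmetric $2\times2$ matrices. Equivalently, the three entries of a $2\times2$ Schur complement vanish with nonzero Jacobian.

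Nodes are unaffected by changes of variables, by congruences, and by taking Schur complements. By the implicit function theorem, a $C^1$-small perturbation has exactly one point of corank at least two near a node, and that point is again a node. All the limits below are uniform on complex neighborhoods, so they hold in $C^1$ by Cauchy's estimates.

At a node of $F$, the derivative restricted to the kernel is that of the full form on the eigenspace, and the $z$ derivative is minus the Gram matrix. The two levels therefore split linearly in every direction of the $\mathbf p$ plane. This is a conical point, around which both eigenfunctions change sign [2,11].

To state the criterion, let $K$ and $D$ be the diagonal matrices with entries $K_i$ and $D_i$, and define

$$
P(t,u,\mu)=W+tK-uD-\mu . \tag{11}
$$

For distinct $i,j,l$, let $\Delta^{ij}_l$ be the signed height of the point $(D_l,K_l)$ above the line through $(D_i,K_i)$ and $(D_j,K_j)$. Call the pair $i,j$ *regular* if none of these heights vanishes. For a regular pair set

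$$
S_{ij}=\sum_{l\ne i,j}\frac{W_{il}W_{lj}}{\Delta^{ij}_l}. \tag{12}
$$

**Theorem 1.** *For every multiplet and all sufficiently large admissible $L$, the following hold.*

*(a) Each node $(t,u,\mu)$ of $P$ with $t\neq0$ gives a conical satellite with $L^4r\to t$ and $L^6d\to tu$.*

*(b) Each regular pair within a class with $S_{ij}<0$ gives two conical satellites with $L^3r\to\pm\sqrt{S_{ij}/G_{ij}}$ and $d=O(L^{-4})$.*

*(c) Suppose all pairs are regular. If there is only one class, there are no satellites. If there are two classes, suppose also that $S_{ij}\ne0$ for each pair within a class, and that every real point where $P$ has corank at least two is a node with $t\neq0$. Then (a) and (b) list all the satellites.*

*Proof.* (a) Introduce the variables

$$
r=tL^{-4},\qquad d=ruL^{-2},\qquad z=E(1-r)+r\mu . \tag{13}
$$

By (4), $F/r\to P$ near any point with $t\ne0$, so the node persists.

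(b) Use instead $r=\rho L^{-3}$, $d=\upsilon L^{-4}$ and $z=E(1-r)+\nu L^{-2}$, with $\rho\neq0$. Then

$$
L^2F_{ll}\to f_l=\rho^2K_l-\upsilon D_l-\nu,\qquad L^3F_{ll'}\to\rho W_{ll'}\quad(l\ne l'),\qquad L^4F_{ij}\to\rho^2G_{ij}.
$$

The equations $f_i=f_j=0$ determine $\upsilon$ and $\nu$ as functions of $\rho$, because $D_i\neq D_j$. On this curve the other $f_l$ equal $\rho^2\Delta_l^{ij}\ne0$, so those indices can be eliminated.

Multiply the diagonal entries of the resulting $2\times2$ Schur complement by $L^2$ and its off-diagonal entry by $L^4$. The three entries tend to

$$
f_i,\qquad f_j,\qquad \rho^2G_{ij}-\rho^2\sum_{l\neq i,j} W_{il}W_{lj}/f_l .
$$

On the curve the third equals $\rho^2G_{ij}-S_{ij}$. It has two simple zeros when $S_{ij}<0$, and these give two nodes.

(c) Take any sequence of satellites with $L\to\infty$. We pass to subsequences as needed. The off-diagonal entries of $F$ are $O(p)$, and two eigenvalues of $F$ vanish. By Weyl's inequality, two diagonal entries $F_{ii}$ and $F_{jj}$ are $O(p)$. Subtracting them gives

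$$
|d|\le C(L^{-2}+L^2p)\,p=o(p).
$$

In the variables (13), the difference $F/r-P$ is then $o(1)$ off the diagonal and $o(|t|)$ on it. In particular $u$ and $\mu$ are $O(1+|t|)$.

Suppose there are two classes. If $t$ stays bounded, $(t,u,\mu)$ tends to a point where $P$ has corank at least two. By local uniqueness, the satellite is one of those in (a).

If $|t|\to\infty$, then $u/t$ and $\mu/t$ tend to the slope and intercept of the line through $(D_i,K_i)$ and $(D_j,K_j)$. Hence

$$
F_{ll}=L^4r^2\,[\Delta_l^{ij}+o(1)]\qquad(l\neq i,j). \tag{14}
$$

The block of these indices is invertible, so its $2\times2$ Schur complement must vanish. If $i$ and $j$ were in different classes, the off-diagonal entry of that complement would be $r[W_{ij}+o(1)]\ne0$. They are therefore in the same class, and the entry is

$$
L^2r^2\,[G_{ij}+o(1)]-L^{-4}\,[S_{ij}+o(1)].
$$

Its vanishing forces $L^6r^2\to S_{ij}/G_{ij}$, and hence $S_{ij}<0$. Then $(\rho,\upsilon,\nu)$ tends to one of the zeros found in (b), and local uniqueness applies again.

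Finally, suppose there is one class. All off-diagonal entries are now $O(L^2p^2)$, so we may choose $F_{ii}$ and $F_{jj}$ of that order. Then (14) holds whatever the size of $t$. The off-diagonal entry of the Schur complement is $L^2r^2[G_{ij}+o(1)]\neq0$, a contradiction. ∎

For doublets the hypotheses of (c) always hold, and the theorem shows that their high harmonics have no satellites.

For a triplet, put $\gamma_i=g_i^6\tau_i^2$ and

$$
\Gamma=\gamma_1-\frac{\gamma_2(X_1-X_3)+\gamma_3(X_2-X_1)}{X_2-X_3}. \tag{15}
$$

All pairs are regular exactly when $\Gamma\ne0$. If there are two classes, let state 1 be the one that is alone in its class. In the order $2,1,3$, the matrix $P$ is tridiagonal with nonzero off-diagonal entries, so its corank never exceeds one. Also $S_{23}=W_{12}W_{13}/\Delta_1^{23}$ has the sign of $-\Gamma$. Theorem 1 therefore gives the following.

**Corollary.** *Let $\Gamma\neq0$ and let $L$ be large and admissible. The $L$th harmonic of a triplet has exactly two satellites, both conical, if there are two classes and $\Gamma>0$. Otherwise it has none.*

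At these two satellites the nonzero eigenvalue of $F$ is asymptotic to $F_{11}<0$, so it is the two upper levels that meet. A small loop around either satellite gives the phase factors $(+1,-1,-1)$, in order of increasing energy.

Table I applies the corollary to the three triplets discussed in Ref. [5].

| $(\alpha,\beta)$ | State 1 | States 2, 3 | $\gamma_1;\ \gamma_2,\gamma_3$ | $\Gamma$ | Satellites, large $L$ | Reported for $L=1$ [5] |
|---|---|---|---|---|---|---|
| $(1,3)$ | $(2,4)$ | $(5,3),(7,1)$ | $576;\ 16,\ 16$ | $560$ | two | two |
| $(1,3)$ | $(4,2)$ | $(1,3),(5,1)$ | $64;\ 16,\ 16$ | $48$ | two | none |
| $(3,5)$ | $(1,5)$ | $(4,4),(6,2)$ | $2^6;\ 2^{18},\ 2^{12}$ | $-455616$ | none | present |

*Table I. Satellites of three triplets. Powers of 5 are admissible for the first two rows, and powers of 7 for the third.*

The first row is the triplet of the experiment [3]. For it,

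$$
W_{12}W_{13}=\frac{2^{18}}{945\,\pi^4},\qquad G_{23}=-\frac{35}{702},\qquad \Delta_1^{23}=-\frac{14\pi^2}{1053}.
$$

The two satellites of its harmonics therefore lie at

$$
x\sim y\sim\pm\frac{59904}{35\sqrt7\,\pi^3}\,L^{-3}. \tag{16}
$$

The third row shows that conditions (i) and (ii) are not sufficient. Its first-order gap coefficients are $O(1)$ along $x=y$, against order $L^2$ in other directions. Its second-order coefficients are of order $L^4$ on the diagonal and $L^2$ between states 2 and 3. Both conditions thus hold by arbitrarily large factors, yet the disk (1) contains no satellite. What they omit is the sign of (12).

We now turn to the number of satellites. The idea is to build a multiplet out of tight doublets. The matrix $P$ is then almost diagonal, and a conical point appears where three of its diagonal entries vanish together.

**Theorem 2.** *For every $N\ge12$ divisible by 4, the square has infinitely many eigenvalues of multiplicity exactly $N$ that have at least*

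$$
\frac{N(N-4)(N-8)}8
$$

*conical satellites. These lie at distance $O(E^{-2})$ from the square and off the mirror line $x=y$.*

*Proof.* Take $\alpha=\beta=1$, for which powers of 3 are admissible. By Theorem 1(a), it suffices to find a multiplet whose matrix $P$ has that many nodes with $t\ne0$ and $u\neq0$.

Hecke proved that every angular sector contains infinitely many Gaussian primes [12]. Choose one, $\zeta$, with $|\zeta|^2>5$ and $\arg\zeta=\pi/4+\delta$, where $\delta>0$ is small. Let $M=|\zeta|^2\,5^{N/2-1}$ and $\phi=\arg(1+2i)$. For each odd integer $e$ with $|e|<N/2$, put

$$
\Pi_e=5^{(N/2-1-|e|)/2}\,(1\pm2i)^{|e|},
$$

where the sign is that of $e$.

By unique factorization, the multiplet consists of the $N$ modes $m+in=\zeta\Pi_e$ and $m+in=i\bar\zeta\,\Pi_e$. We allow negative $m$ or $n$, which only changes the sign of a basis function. The two families form the two classes, and their polar angles are $\theta=\pi/4+e\phi\pm\delta$. Both modes with index $e$ have $\tau_i=1$ and $g_i=5^{(N/2-1-|e|)/2}$. Their $K_i$ is therefore a fixed multiple of $q_e=5^{-3|e|}$. Moreover $D_i=M\cos2\theta_i$, and for different classes Eq. (2) becomes

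$$
W_{ij}=-\frac8{\pi^2}\big[\csc^2(\theta_i-\theta_j)-\csc^2(\theta_i+\theta_j)\big].
$$

Write $\varepsilon=\sin2\delta$, $s_e=\sin2e\phi$ and $c_e=\cos2e\phi$. The number $e^{2i\phi}=(1+2i)/(1-2i)$ is not a root of unity. Hence no sine or cosine of a nonzero multiple of $\phi$ vanishes, and the $s_e$ are distinct.

Multiply $P$ by $-\pi^2\varepsilon^2/8$, and replace $(t,u,\mu)$ by suitable constant multiples $(T,U,\Lambda)$. The $2\times2$ blocks become

$$
P_{ee}=Us_e\cos2\delta+Tq_e-\Lambda+\begin{pmatrix}\varepsilon Uc_e&1-\varepsilon^2/c_e^2\\ 1-\varepsilon^2/c_e^2&-\varepsilon Uc_e\end{pmatrix},
$$

$$
P_{ef}=\varepsilon^2\begin{pmatrix}0&A_{ef}+\varepsilon B_{ef}\\ A_{ef}-\varepsilon B_{ef}&0\end{pmatrix}+O(\varepsilon^4)\qquad(e\neq f),
$$

where

$$
A_{ef}=\frac{c_ec_f}{\sin^2(e-f)\phi\,\cos^2(e+f)\phi}\neq0,\qquad B_{ef}=-\frac{2\cos(e-f)\phi}{\sin^3(e-f)\phi}.
$$

We diagonalize each $P_{ee}$ exactly. Its eigenvectors, labeled $(e,+)$ and $(e,-)$, are $(\cos\chi_e,\sin\chi_e)$ and $(-\sin\chi_e,\cos\chi_e)$, with $\chi_e=\pi/4-\varepsilon Uc_e/2+O(\varepsilon^3)$. Its eigenvalues are $\ell_e^\pm+O(\varepsilon^2)$, where

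$$
\ell_e^\pm=Us_e+Tq_e-\Lambda\pm1 .
$$

In this basis all off-diagonal entries are $O(\varepsilon^2)$. The entry between $(e,+)$ and $(f,+)$ is $\varepsilon^2[A_{ef}+O(\varepsilon)]$. The entry between $(e,+)$ and $(f,-)$ is $\varepsilon^3[C_{ef}+O(\varepsilon)]$, with

$$
C_{ef}=\tfrac12U(c_e+c_f)A_{ef}+B_{ef}=\frac{\cos(e-f)\phi}{2\sin^3(e-f)\phi}\,\big[U(s_e-s_f)\Theta_{ef}-4\big], \tag{17}
$$

where $\Theta_{ef}=c_ec_f/\cos^2(e+f)\phi$.

Now choose $e,e',f$ with three distinct absolute values, and consider the linear system

$$
\ell_e^+=\ell_{e'}^+=\ell_f^-=0 . \tag{18}
$$

We show that it has a unique solution, that $TU\ne0$ there, that no other $\ell$ vanishes there, and that $C_{ef}$ and $C_{e'f}$ are nonzero there.

All the numbers $s_e,c_e,q_e,\Theta_{ef}$ lie in $\mathbb Q(i)$. Let $v$ be the valuation at the prime $1+2i$, and write $\equiv$ for congruence modulo this prime. The residue field has five elements. Since $v(e^{2i\phi})=1$,

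$$
v(s_e)=v(c_e)=-|e|,\qquad v(q_e)=-3|e| .
$$

Let $\sigma_{ef}=(q_e-q_f)/(s_e-s_f)$ be the slope of the chord joining $(s_e,q_e)$ and $(s_f,q_f)$. It vanishes if $f=-e$. Otherwise, for $|e|>|f|$,

$$
\sigma_{ef}\,s_e/q_e\equiv1,\qquad v(\sigma_{ef})=-2|e| . \tag{19}
$$

It follows that *two chords with the same nonzero slope coincide*. Indeed, by (19) their largest indices have the same absolute value. They also have the same sign, because $q_e/s_e$ is odd in $e$. The chords thus share that endpoint. If their other endpoints differed, the chord joining those two would have the same slope as well. But its slope is zero or has a larger valuation.

In particular $\sigma_{ef}\ne\sigma_{ee'}$, so (18) has a unique solution. It satisfies

$$
T=-U/\sigma_{ee'},\qquad U(s_e-s_f)\,(1-\sigma_{ef}/\sigma_{ee'})=-2, \tag{20}
$$

and hence $TU\ne0$. If a fourth $\ell$ vanished there, it would produce a second chord of slope $\sigma_{ee'}$, which is impossible.

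By (17) and (20), $C_{ef}=0$ would require

$$
\sigma_{ef}/\sigma_{ee'}=1+\Theta_{ef}/2 . \tag{21}
$$

All indices are odd, so by (19) the valuation of the left side is a multiple of 4. There are two cases.

- If $ef<0$, then $v(\Theta_{ef})=|e+f|-|e|-|f|=-2\min(|e|,|f|)$. The right side of (21) has this same valuation, which is not a multiple of 4.
- If $ef>0$, then $\Theta_{ef}\equiv1$, so the right side is a unit congruent to $3/2$. The left side is a unit only when $|e|$ is the largest of the three indices, and then it is congruent to 1 by (19).

Thus (21) fails and $C_{ef}\neq0$. Exchanging $e$ and $e'$ gives $C_{e'f}\ne0$.

In a fixed small neighborhood of the solution of (18), we may now eliminate the other $N-3$ states. This changes the remaining entries by $O(\varepsilon^4)$. The result is a $3\times3$ matrix $Z$, in the order $(e,+),(e',+),(f,-)$. Its entry $Z_{12}$ is of exact order $\varepsilon^2$, and $Z_{13}$ and $Z_{23}$ are of exact order $\varepsilon^3$.

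Among symmetric $3\times3$ matrices with nonzero off-diagonal entries, those of rank one are cut out by the three independent functions

$$
Z_{11}-\frac{Z_{12}Z_{13}}{Z_{23}},\qquad Z_{22}-\frac{Z_{12}Z_{23}}{Z_{13}},\qquad Z_{33}-\frac{Z_{13}Z_{23}}{Z_{12}} .
$$

A common zero of these functions with nonzero Jacobian is therefore a node. Here they equal $\ell_e^+$, $\ell_{e'}^+$ and $\ell_f^-$ up to $O(\varepsilon^2)$, in $C^1$. For small $\delta$ we obtain a node near the solution of (18).

There are $24\binom{N/4}{3}$ choices of the unordered pair $\{e,e'\}$ and of $f$. They give distinct points, since exactly three of the $\ell$ vanish at each. Finally, reversing the sign of the basis functions of one class turns $P(t,u,\mu)$ into $-P(-t,-u,-\mu)$. Each node therefore has an opposite partner, near a point where $\ell_e^-=\ell_{e'}^-=\ell_f^+=0$, and these partners are new. The total is

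$$
48\binom{N/4}3=\frac{N(N-4)(N-8)}8 .
$$

We fix $\zeta$ with $\delta$ small enough for these finitely many choices, and then take $L$ to be any sufficiently large power of 3. ∎

The cubic order cannot be improved at this scale. Nodes survive small perturbations, so the generic bound $N(N^2-1)/6$ of Refs. [8,9] also applies to the nodes of $P$. Theorem 2 reaches three quarters of that bound as $N\to\infty$. We do not know whether the remaining quarter can be attained.

In summary, satellite degeneracies exist in the exact spectrum of the corner-deformed resonator, and for high harmonics they are governed by the explicit coefficients (2) and (3). Doublets have none, and triplets obey the sign rule (15). Higher multiplets can have of order $N^3$ satellites, each of which reverses the sign of two modes. These results are asymptotic: we have not made the threshold in $L$ explicit, and they do not replace the numerical study of $L=1$ in Ref. [5]. Table I shows that low and high harmonics can behave differently.

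---

[1] M. V. Berry, Proc. R. Soc. Lond. A **392**, 45 (1984).

[2] M. V. Berry and M. Wilkinson, Proc. R. Soc. Lond. A **392**, 15 (1984).

[3] H.-M. Lauber, P. Weidenhammer, and D. Dubbers, Phys. Rev. Lett. **72**, 1004 (1994).

[4] D. E. Manolopoulos and M. S. Child, Phys. Rev. Lett. **82**, 2223 (1999).

[5] F. Pistolesi and N. Manini, Phys. Rev. Lett. **85**, 1585 (2000); arXiv:cond-mat/0007047.

[6] J. W. Zwanziger and E. R. Grant, J. Chem. Phys. **87**, 2954 (1987).

[7] J. Samuel and A. Dhar, Phys. Rev. Lett. **87**, 260401 (2001).

[8] G. Frank, A. Pályi, G. Pintér, and D. Varjas, *Multifold degeneracy points of quantum systems and singularities of matrix varieties*, arXiv:2507.17485.

[9] J. Harris and L. W. Tu, Topology **23**, 71 (1984).

[10] R. E. Prange, R. Narevich, and O. Zaitsev, Phys. Rev. E **59**, 1694 (1999).

[11] G. Berkolaiko and A. Comech, J. Spectr. Theory **8**, 1099 (2018).

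[12] E. Hecke, Math. Z. **6**, 11 (1920).
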